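\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\allowdisplaybreaks

\title{Global smoothness of waves with cubic damping in bounded three-dimensional domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $u_{tt}-\Delta u+a(x)|u_t|^{p-1}u_t=f$ with Dirichlet or Neumann conditions in an arbitrary smooth bounded domain of $\R^3$. We first prove that third-order regularity persists for all times if $2\le p\le3$ and $a\ge0$. In particular, the velocity stays bounded on bounded time intervals. The cubic law is critical for the classical bounds of Lions and Strauss, and the boundary causes an additional loss of derivatives in the Strichartz estimates. We recover this loss by an energy inequality for a causal time derivative of order $7/6$. We then show that for $p=3$ all smooth compatible data, without restriction on size or symmetry, generate solutions which are $C^\infty$ up to the boundary for all times.
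\end{abstract}

\noindent{\it Keywords:} nonlinear damping, initial-boundary value problem, global regularity, fractional derivatives, Strichartz estimates with loss.

\section{Introduction}
Wave equations with a monotone damping term are among the oldest applications of the monotonicity method. \textsc{Lions} and \textsc{Strauss} \cite{LS} showed in 1965 that they are globally well-posed in the energy space and in $H^2\times H^1$, for every power in the damping law. The second bound is available because the equation is still dissipative after one differentiation.

A second differentiation destroys this structure. For cubic damping in three dimensions it has remained open whether smooth data produce smooth solutions; see \cite{TUY,WY}, where radial solutions in $\R^3$ are treated. To our knowledge, none of the following questions has been answered for large data in a general bounded domain:
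\begin{itemize}
\item[--] Does the velocity remain bounded on bounded time intervals?
\item[--] Does a smooth solution remain smooth, also at the boundary?
\item[--] What happens if the damping acts only in a part of the body, as is usual in feedback stabilization?
\end{itemize}

In this paper we answer these questions for the following problem:\\
\textit{Given $T>0$ and a smooth bounded domain $\Omega\subseteq\R^3$ with boundary $\Gamma$, find $u$ with}
\begin{subequations}\label{eq:P}
\begin{align}
&u_{tt}-\Delta u+a\,g(u_t)=f&&\textit{in }\Omega\times(0,T),\label{eq:wave}\\
&\cB u=0&&\textit{on }\Gamma\times(0,T),\\
&u(0)=u^0,\quad u_t(0)=u^1&&\textit{in }\Omega.
\end{align}
\end{subequations}
Here $g(s)=|s|^{p-1}s$ is the damping law, the coefficient $a=a(x)\ge0$ may vanish on any subset of $\Omega$, and $\cB u$ is either $u$ or the normal derivative $\partial_\nu u$.

For $p=3$ the scaling of \eqref{eq:wave} preserves the $\dot H^2\times\dot H^1$-norm, so the classical bound is critical even in free space. In a bounded domain there is a further obstacle. Waves which glide along a convex part of $\Gamma$ disperse less than free waves, and some of the free-space Strichartz estimates are false \cite{Iv}.

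Our argument rests on a coincidence of exponents. Put $v=u_t$. The term without sign in the third-order energy balance is bounded by $\iint|v_t|^4$. At frequency $\lambda$ we have the free-space $L^4$-estimate on time intervals of length $\lambda^{-1/3}$. On a unit interval the $L^4$-norm therefore costs $7/12$ of a derivative, and formally
\[
\iint|v_t|^4\lesssim\sup_t\|v\|_{H^{19/12}}^4\lesssim\sup_t\|v\|_{H^{7/6}}^2\|v\|_{H^2}^2 .
\]
This is linear in the third-order energy, provided that $v$ is controlled at the level $7/6$. It turns out that the cubic law remains dissipative under a time derivative of order $7/6$. Derivatives in time respect the boundary condition and commute with $a$, so the resulting bound does not depend on the geometry.

The main results are the following:
\begin{itemize}
\item[--] Theorem \ref{thm:H3} establishes global third-order regularity for $2\le p\le3$. The velocity belongs to $L^\infty(0,T;H^2(\Omega))$, and is hence bounded, for every bounded measurable $a\ge0$.
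\item[--] Theorem \ref{thm:smooth} shows that for $p=3$, smooth $a$ and smooth compatible data the solution lies in $C^\infty(\overline\Omega\times[0,T])$ for every $T$. No convexity or concavity of $\Gamma$ is required.
\item[--] Theorem \ref{thm:source} extends this to strong solutions of equations with an additional smooth restoring force.
\end{itemize}
Exponents $p>3$ are not covered. The closest earlier work, and the origin of the tools that we use, is as follows:
\begin{itemize}
\item[--] The theory in $H^2\times H^1$ is contained in \cite{LS,Li}. In one dimension \textsc{Haraux} \cite{Ha} obtained bounds in $W^{2,q}\times W^{1,q}$, including $q=\infty$.
\item[--] For radial data in $\R^3$, \textsc{Todorova}, \textsc{U\u gurlu} and \textsc{Yordanov} \cite{TUY} proved global smoothness for $p=3$. \textsc{Wakasa} and \textsc{Yordanov} \cite{WY} proved third-order regularity of radial solutions for all $p\ge3$, and smoothness for odd $p$, by a reduction to Haraux's estimate. Both papers depend on the symmetry.
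\item[--] Strichartz estimates for $C^2$-coefficients are due to \textsc{Smith} \cite{Sm} and \textsc{Tataru} \cite{T2,T3}. The passage to rougher coefficients by smoothing and by a frequency-dependent partition of time is taken from \cite{BC,T2,T3}, and the reflection across $\Gamma$ from \cite{SS,BSS}. The loss-free $L^q_tL^r_x$-estimates of \cite{BSS} in general three-dimensional domains require $3/q+2/r\le1$, which excludes $q=r=4$.
\item[--] The inequality $\int g(v)\,|\partial|^\alpha v\ge0$ for $0<\alpha\le2$ is the Stroock--Varopoulos inequality \cite{Va}. We need $\alpha=7/3$, where there is no maximum principle, and give a full proof. It uses double integrals of the kind studied by \textsc{Nguyen} \cite{Ng}. The idea of factorizing a positive multiplier to obtain an inequality on finite time intervals comes from feedback theory \cite{ZF}.
\item[--] Absorbing a borderline term through an $L^4$-interpolation inequality is the method of \textsc{Ladyzhenskaya} \cite{La}. In \cite{FH} it is applied to a system with a monotone term in the rate, on time intervals whose length is fixed by lower-order bounds. Our third estimate is closed in the same manner.
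\end{itemize}
\textbf{Structure of the paper}\\
Section \ref{sec:analysis} deals with third-order regularity. Subsections \ref{sec:ass} and \ref{sec:notions} contain the assumptions and the approximation scheme. The two inequalities described above are proved in Subsections \ref{sec:mono} and \ref{sec:lady} and are combined in Subsection \ref{sec:exist}. Section \ref{sec:smooth} treats $C^\infty$-regularity.

\section{Analysis of the damped wave equation}\label{sec:analysis}
We first consider solutions which start from rest and estimate their Galerkin approximations in Lemma \ref{lem:apriori}. General data are reduced to this case in Theorem \ref{thm:H3} by an extension to negative times.

\subsection{Assumptions and notation}\label{sec:ass}
The standing hypotheses are:
\begin{enumerate}
\item[\textbf{(A1)}] $\Omega\subseteq\R^3$ is a bounded $C^\infty$-domain, $0<T<\infty$, and either $\cB u=u$ or $\cB u=\partial_\nu u$.
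\item[\textbf{(A2)}] $g(s)=|s|^{p-1}s$ with $2\le p\le3$.
\item[\textbf{(A3)}] $a\in L^\infty(\Omega)$ and $a\ge0$.
\end{enumerate}
Data and solutions of \eqref{eq:P} are real-valued. By (A2) we have $g\in C^{1,1}_{\rm loc}(\R)$ and, with $g''(0):=0$,
\begin{equation}\label{eq:g}
0\le g'(s)\le C(1+|s|)^2,\qquad |g''(s)|\le C\big(1+\sqrt{g'(s)}\big).
\end{equation}

We write $\|\cdot\|$ for the norm of $L^2=L^2(\Omega)$. Let $A:=1-\Delta$ with domain $D(A)=\{\phi\in H^2(\Omega)\,|\,\cB\phi=0\}$. The space $V:=D(A^{1/2})$ is $H_0^1(\Omega)$ or $H^1(\Omega)$, with norm $\|\phi\|_V=\|A^{1/2}\phi\|$. The letter $\lambda$ always denotes one of the numbers $1,2,4,\dots$, and $P_\lambda$ is the spectral projection of $\sqrt A$ for the interval $[\lambda,2\lambda)$. Agmon's inequality $\|\phi\|_{L^\infty}^2\le C\|\phi\|_{H^1}\|\phi\|_{H^2}$ and H\"older's inequality give
\begin{equation}\label{eq:bern}
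\|\phi\|_{L^q}\le C\lambda^{3/2-3/q}\|\phi\|\qquad\text{for }\phi\in P_\lambda L^2,\ 2\le q\le\infty .
\end{equation}
For integers $k\ge1$ we use the solution spaces
\[
\cU_k:=W^{k-1,\infty}(0,T;D(A))\cap W^{k,\infty}(0,T;V)\cap W^{k+1,\infty}(0,T;L^2).
\]

Fractional derivatives are applied only to functions of time which vanish for $t\le0$. Their regularity is always understood across $t=0$. For $\theta>0$ let
\[
\cI^\theta z(t):=\frac1{\Gamma(\theta)}\int_0^t(t-s)^{\theta-1}z(s)\dd s .
\]
These operators commute with $\partial_t$ and satisfy $\cI^\theta\cI^{\theta'}=\cI^{\theta+\theta'}$. For $0<\theta<1$ and Lipschitz continuous $z$ we put $D^\theta z:=\cI^{1-\theta}z'$. Integration by parts gives Marchaud's formula
\begin{equation}\label{eq:march}
D^\theta z(t)=c_\theta\int_0^\infty\frac{z(t)-z(t-h)}{h^{1+\theta}}\dd h,\qquad c_\theta>0 .
\end{equation}
For $z\in W^{2,1}$ we put $D^{7/6}z:=\cI^{5/6}z''$. The value $D^{7/6}z(t)$ depends only on $z|_{[0,t]}$. On compactly supported functions $D^{7/6}$ is the Fourier multiplier $(i\tau)^{7/6}$; see \cite{SKM}.

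\subsection{Notions of solution}\label{sec:notions}
\begin{definition}\label{def:sol}
\begin{enumerate}
\item[(i)] \textbf{Strong solutions.} A strong solution is a function $u\in\cU_1$ which satisfies \eqref{eq:P} almost everywhere.
\item[(ii)] \textbf{Prepared data.} The data are prepared of order $k$ if $u^0=u^1=0$ and $f\in W^{k,1}(0,T;L^2)$ vanishes near $t=0$.
\item[(iii)] \textbf{Galerkin solutions.} Let $\Pi_N$ be the orthogonal projection onto the span of the first $N$ eigenfunctions of $A$. For prepared data, the Galerkin solution $u=u_N$ is the $\Pi_NL^2$-valued solution of
\begin{equation}\label{eq:gal}
u_{tt}+Au+\Pi_N\big(a\,g(u_t)\big)=F:=\Pi_Nf+u,\qquad u=0\text{ for }t\le0 .
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:unique}
Strong solutions are unique. If $z$ is the difference of two of them, testing with $z_t$ and using the monotonicity of $g$ shows that $\|z_t\|^2+\|\nabla z\|^2$ does not increase.
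\end{remark}

\subsection{Monotonicity for derivatives of fractional order}\label{sec:mono}
In this subsection all functions are real functions of one variable, and $\alpha:=7/3$. The precise constant in the first lemma is essential.

\begin{lemma}\label{lem:level}
Let $w\in C_c^1(\R)$ and $\ell<\ell'$. Then
\[
\iint_{\{w(s)<\ell,\ w(t)>\ell'\}}\frac{\dd s\dd t}{|t-s|^{1+\alpha}}
\le\frac{(\ell'-\ell)^{-\alpha}}{\alpha(\alpha-1)}\int_{\{\ell<w<\ell'\}}|w'|^\alpha\dd t .
\]
\end{lemma}
\begin{proof}
Call a bounded component $(c,d)$ of $\{\ell<w<\ell'\}$ an upcrossing if $w(c)=\ell$ and $w(d)=\ell'$, and a downcrossing if $w(c)=\ell'$ and $w(d)=\ell$.

Let $w(s)<\ell$ and $w(t)>\ell'$. If $s<t$, there is an upcrossing between $s$ and $t$: take for $d$ the first point after $s$ where $w=\ell'$, and for $c$ the last point before $d$ where $w=\ell$. If $t<s$, there is likewise a downcrossing between them. So the domain of integration is covered by the quadrants $\{s<c,\ t>d\}$ of the upcrossings and $\{t<c,\ s>d\}$ of the downcrossings.

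The integral over such a quadrant equals $(d-c)^{1-\alpha}/(\alpha(\alpha-1))$. By H\"older's inequality,
\[
(\ell'-\ell)^\alpha(d-c)^{1-\alpha}\le\int_c^d|w'|^\alpha\dd t .
\]
The crossings are disjoint, so summation proves the claim.
\end{proof}

For $z,w\in C_c^{1,1}(\R)$ and $\delta_hw(t):=w(t+h)-w(t)$ we define
\[
Q(z,w):=\int_0^\infty\!\!\int_\R\big(h^2z'w'-\delta_hz\,\delta_hw\big)\dd t\,\frac{\dd h}{h^{1+\alpha}} .
\]
The $L^1(\R)$-norm of the bracket is at most $C\min\{h^2,h^3\}$. Since $2<\alpha<3$, the integral converges absolutely. By Plancherel's theorem and $r^2\ge4\sin^2(r/2)$,
\begin{equation}\label{eq:QF}
Q(z,w)=c\int_\R|\tau|^{\alpha}\,\widehat z(\tau)\,\overline{\widehat w(\tau)}\dd\tau\qquad\text{with }c>0 .
\end{equation}

\begin{lemma}\label{lem:SV}
Under (A2) we have $Q(v,g(v))\ge0$ for all $v\in C_c^\infty(\R)$.
\end{lemma}
\begin{proof}
\textit{\underline{Step 1:} a criterion for smooth nonlinearities.}
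Let $k\in C^2(\R)$ be nonnegative with $k,k',k''$ bounded. Put $\Phi(y):=\int_0^yk$ and
\[
Lk(y):=\int_0^\infty\frac{2k(y)-k(y+r)-k(y-r)}{r^{\alpha-1}}\dd r .
\]
We claim that for all $w\in C_c^{1,1}(\R)$
\begin{equation}\label{eq:crit}
Q(\Phi(w),w)\ge\kappa\int_\R|w'|^\alpha\,(Lk)(w)\dd t,\qquad\kappa:=\frac1{\alpha(\alpha-1)^2}.
\end{equation}
For $\e\ge0$ and $y\le y'$ let
\[
K_\e(y,y')=K_\e(y',y):=\iint_{\{y<\ell<\ell'<y',\ \ell'-\ell>\e\}}\big(k(\ell)+k(\ell')\big)\dd\ell\dd\ell' .
\]
Then $K_0(y,y')=(y'-y)(\Phi(y')-\Phi(y))$. The domain of integration has area $\frac12(|y'-y|-\e)_+^2$. Hence, uniformly in $\e$ and for all $y,y'$,
\begin{equation}\label{eq:Ke}
\big|K_\e(y,y')-k(y)(|y'-y|-\e)_+^2\big|\le C|y'-y|^3 .
\end{equation}
For $\e>0$ we compare
\begin{align*}
Z_\e&:=\int_0^\infty\!\!\int_\R K_\e\big(w(t),w(t+h)\big)\dd t\,\frac{\dd h}{h^{1+\alpha}},\\
\widetilde Z_\e&:=\int_0^\infty\!\!\int_\R k(w(t))\big(h|w'(t)|-\e\big)_+^2\dd t\,\frac{\dd h}{h^{1+\alpha}} .
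\end{align*}
The symmetry of $K_\e$, Tonelli's theorem and Lemma \ref{lem:level} give
\begin{align*}
Z_\e&=\iint_{\{w(s)<w(t)\}}\frac{K_\e(w(s),w(t))}{|t-s|^{1+\alpha}}\dd s\dd t\\
&\le\frac1{\alpha(\alpha-1)}\int_\R|w'(t)|^\alpha\iint_{\{\ell<w(t)<\ell',\ \ell'-\ell>\e\}}\frac{k(\ell)+k(\ell')}{(\ell'-\ell)^\alpha}\dd\ell\dd\ell'\dd t\\
&=\kappa\int_\R|w'|^\alpha\int_0^\infty\frac{k(w-r)+k(w+r)}{\max\{r,\e\}^{\alpha-1}}\dd r\dd t .
\end{align*}
In the last line we integrated the term with $k(\ell)$ over $\ell'$ and the term with $k(\ell')$ over $\ell$. On the other hand,
\[
\int_\e^\infty\frac{(r-\e)^2}{r^{1+\alpha}}\dd r=\frac{2\e^{2-\alpha}}{\alpha(\alpha-1)(\alpha-2)}=2\kappa\int_0^\infty\frac{\dd r}{\max\{r,\e\}^{\alpha-1}} .
\]
The substitution $r=h|w'(t)|$ in $\widetilde Z_\e$ therefore yields
\begin{equation}\label{eq:ZZ}
\widetilde Z_\e-Z_\e\ge\kappa\int_\R|w'|^\alpha\int_0^\infty\frac{2k(w)-k(w+r)-k(w-r)}{\max\{r,\e\}^{\alpha-1}}\dd r\dd t .
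\end{equation}

We let $\e\downarrow0$. The numerator on the right is bounded in modulus by $C\min\{1,r^2\}$, so dominated convergence applies there. On the left, \eqref{eq:Ke} and $|\delta_hw-hw'|\le Ch^2$ show that
\[
\big|k(w(t))(h|w'(t)|-\e)_+^2-K_\e(w(t),w(t+h))\big|\le C\min\{h^2,h^3\}
\]
uniformly in $\e$. This expression vanishes unless $t$ or $t+h$ lies in the support of $w$. Thus $\widetilde Z_\e-Z_\e\to Q(\Phi(w),w)$, and \eqref{eq:crit} follows.

\smallskip
\textit{\underline{Step 2:} application to the inverse of $g$.}
The derivative of $g^{-1}$ is $k_0(y)=\frac1p|y|^{1/p-1}$. Let $\rho_\delta$ be an even nonnegative standard mollifier and $k_\delta:=k_0*\rho_\delta$. This function is admissible in Step 1, with primitive $\Phi_\delta=g^{-1}*\rho_\delta$.

The symbol of $L$ is a positive multiple of $|\xi|^{1/3}$. For $0<s<1$ the Fourier transform of $|y|^{s-1}$ is a positive multiple of $|\xi|^{-s}$. Hence the Fourier transform of $Lk_\delta$ is a positive multiple of $|\xi|^{1/3-1/p}\widehat\rho_\delta$. So $Lk_\delta$ is a positive multiple of $\rho_\delta$ if $p=3$, and of $|y|^{1/p-4/3}*\rho_\delta$ if $p<3$. With $w:=g(v)$ and $z_\delta:=\Phi_\delta(w)$ we obtain $Q(z_\delta,w)\ge0$ from \eqref{eq:crit}.

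As $\delta\downarrow0$, the functions $z_\delta$ converge uniformly to $v$, and they are supported in the support of $v$. Distinguishing $|y|\ge2\delta$ and $|y|<2\delta$ we see that $k_\delta\le Ck_0$. Therefore $|z_\delta'|=k_\delta(g(v))g'(v)|v'|\le C|v'|$. By interpolation, $z_\delta\to v$ in $H^{1/3}(\R)$. Since $w\in H^2(\R)$, formula \eqref{eq:QF} shows that $Q(z_\delta,w)\to Q(v,w)$.
\end{proof}

Lemma \ref{lem:SV} involves the whole time axis. An energy estimate requires a version which uses only the past.

\begin{lemma}[Causal monotonicity]\label{lem:causal}
Assume (A2). Let $t_*>0$ and let $v\in C^2((-\infty,t_*])$ vanish for $t\le0$. Then
\begin{equation}\label{eq:causal}
\int_0^{t_*}D^{7/6}g(v)\;D^{7/6}v\dd t\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
\textit{\underline{Step 1:} the case $v=\cI^{7/6}\eta$ with $\eta\in C_c^\infty(0,t_*)$.}
This formula defines a smooth function on $\R$ with $D^{7/6}v=\eta$. We have $|v(t)|\le Ct^{1/6}$ for $t\geq0$, and $|v^{(j)}(t)|\le Ct^{1/6-j}$ for $t\ge2t_*$ and $j=1,2$.

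Let $\chi$ be smooth with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. For $R\ge4t_*$ put $v_R(t):=\chi(t/R)v(t)$. By causality $D^{7/6}v_R=\eta$ on $[0,R]$, and $\eta$ vanishes on $[t_*,R]$. Plancherel's theorem, \eqref{eq:QF} and Lemma \ref{lem:SV} give
\begin{align*}
0&\le\int_0^\infty D^{7/6}g(v_R)\,D^{7/6}v_R\dd t\\
&=\int_0^{t_*}D^{7/6}g(v)\,D^{7/6}v\dd t+R^{(p-7)/6}\int_1^\infty D^{7/6}g(z_R)\,D^{7/6}z_R\dd s,
\end{align*}
where $z_R(s):=R^{-1/6}v_R(Rs)$. It suffices to show that the last integral is bounded as $R\to\infty$.

The functions $z_R$ and $g(z_R)$ are supported in $[0,2]$. Uniformly in $R$, they are bounded in $L^\infty(\R)$ and in $W^{2,\infty}(1/2,\infty)$. With a fixed cut-off we split each of them into a bounded part supported in $[0,3/4]$ and a part supported in $[1/2,2]$ with bounded second derivative. To the right of the support of a function $z$ we have
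\[
D^{7/6}z(s)=c\int z(r)(s-r)^{-13/6}\dd r .
\]
We use this formula for the first part when $s\ge1$ and for the second part when $s\ge3$. For the second part and $1\le s\le3$ we use $D^{7/6}z=\cI^{5/6}z''$. It follows that $|D^{7/6}z_R|+|D^{7/6}g(z_R)|\le Cs^{-13/6}$ for $s\ge1$, as required.

\smallskip
\textit{\underline{Step 2:} the general case.}
The function $\eta:=D^{7/6}v$ is continuous and $v=\cI^{7/6}\eta$. Choose $\eta_n\in C_c^\infty(0,t_*)$ with $\eta_n\to\eta$ in $L^7(0,t_*)$, and put $v_n:=\cI^{7/6}\eta_n$. Since $t^{-5/6}\in L^{7/6}(0,t_*)$, we have $v_n\to v$ in $C^1([0,t_*])$. Applying \eqref{eq:march} to $g'(v_n)v_n'$ gives
\[
D^{7/6}g(v_n)(t)=g'(v_n(t))\,\eta_n(t)+c_{1/6}\int_0^t\frac{g'(v_n(t))-g'(v_n(t-h))}{h^{7/6}}\,v_n'(t-h)\dd h ,
\]
and the same formula holds for $v$. The integrand is bounded by $Ch^{-1/6}$. By dominated convergence $D^{7/6}g(v_n)\to D^{7/6}g(v)$ in $L^2(0,t_*)$, so \eqref{eq:causal} passes to the limit.
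\end{proof}

\subsection{A space-time inequality of Ladyzhenskaya type}\label{sec:lady}
We use the following special case of the Strichartz estimates for $C^2$-coefficients. Repeated indices are summed.

\begin{theorem}[Smith \cite{Sm}, Tataru \cite{T2,T3}]\label{thm:ST}
Let $G=(G^{ij}(x))$ be a smooth field of real symmetric matrices on $\R^3$ with $M^{-1}\le G\le M$ and $|\nabla G|+|\nabla^2G|\le M$. Then every $W\in C^2([0,1];H^2(\R^3))$ satisfies
\[
\big\||\nabla|^{1/2}W\big\|_{L^4(\R^3\times(0,1))}\le C(M)\Big(\|\nabla_{x,t}W\|_{L^\infty(0,1;L^2)}+\|W_{tt}-G^{ij}\partial_i\partial_jW\|_{L^1(0,1;L^2)}\Big).
\]
\end{theorem}

It is known that this estimate carries over to domains on short time intervals; see the introduction of \cite{BSS}. We include the derivation, since we need it for the projections $P_\lambda$.

\begin{lemma}\label{lem:short}
For all $\lambda$ and all $\phi\in P_\lambda L^2$,
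\[
\big\|e^{it\sqrt A}\phi\big\|_{L^4(\Omega\times(0,\lambda^{-1/3}))}\le C\lambda^{1/2}\|\phi\| .
\]
\end{lemma}
\begin{proof}
Put $\tau:=\lambda^{-1/3}$. All $L^4$-norms below are space-time norms over $(0,\tau)$. Let $S$ be the supremum of the left-hand side over $\|\phi\|=1$; it is finite by \eqref{eq:bern}. Fix such a $\phi$ and let $\psi:=e^{it\sqrt A}\phi$, so that $\psi_{tt}=\Delta\psi-\psi$.

\smallskip
\textit{\underline{Step 1:} reflection.}
Cover $\overline\Omega$ by finitely many interior balls and boundary normal charts. In a boundary chart $x_3$ is the distance to $\Gamma$, and
\[
\Delta=\partial_3^2+\sum_{i,j\le2}G^{ij}\partial_i\partial_j+\text{first-order terms}.
\]
Put $G^{33}=1$ and $G^{3i}=G^{i3}=0$ for $i\le2$, and extend $G$ evenly in $x_3$. Extend $\psi$ oddly in the Dirichlet case and evenly in the Neumann case. Because $\cB\psi=0$, the extension is of class $H^2$.

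Let $W=E\psi$ be the product of this extension, or of $\psi$ in an interior ball, with a fixed cut-off function. We choose the cut-offs so that the sets on which they equal $1$ cover $\overline\Omega$. Outside the support of the cut-off we continue $G$ to a bounded, uniformly positive and Lipschitz continuous matrix field on $\R^3$. By elliptic regularity we have, uniformly in time,
\begin{equation}\label{eq:W}
\|W\|_{H^j}\le C\lambda^j\quad(j=0,1,2),\qquad\|W_t\|_{L^2}+\|W_{tt}-G^{ij}\partial_i\partial_jW\|_{L^2}\le C\lambda .
\end{equation}

\textit{\underline{Step 2:} high frequencies.}
Let $G_\lambda$ be the mollification of $G$ at the scale $\lambda^{-2/3}$. Then
\[
|G-G_\lambda|\le C\lambda^{-2/3},\qquad|\nabla G_\lambda|\le C,\qquad|\nabla^2G_\lambda|\le C\lambda^{2/3}=C\tau^{-2} .
\]
By \eqref{eq:W}, $\|W_{tt}-G_\lambda^{ij}\partial_i\partial_jW\|_{L^1(0,\tau;L^2)}\le C\tau\lambda^{4/3}=C\lambda$. Apply Theorem \ref{thm:ST} to $W(\tau x,\tau t)$ and $G_\lambda(\tau x)$. Its three terms scale in the same way, so $\||\nabla|^{1/2}W\|_{L^4}\le C\lambda$.

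Let $\Sigma_\mu$ be the spatial Fourier multiplier with symbol $\omega(\xi/\mu)$, where $\omega\in C_c^\infty(\R^3)$ equals $1$ near the origin. Mikhlin's theorem gives
\begin{equation}\label{eq:high}
\|(1-\Sigma_\mu)W\|_{L^4}\le C\mu^{-1/2}\lambda .
\end{equation}

\textit{\underline{Step 3:} low frequencies.}
The function $\widetilde W:=EA^{-1}\psi$ satisfies \eqref{eq:W} with an additional factor $\lambda^{-2}$, and $\|\widetilde W\|_{L^4}\le C\lambda^{-2}S$. Since $W=-\widetilde W_{tt}$, we can write
\[
W=-\partial_i\partial_j(G^{ij}\widetilde W)+\partial_i\big((\partial_jG^{ij})\widetilde W\big)+W_0,\qquad\sup_t\|W_0\|_{L^2}\le C\lambda^{-1}.
\]
For $0<\mu\le\lambda$, Bernstein's inequalities yield
\begin{equation}\label{eq:low}
\|\Sigma_\mu W\|_{L^4}\le C\big(\mu^2\lambda^{-2}S+\mu^{7/4}\lambda^{-2}+\mu^{3/4}\lambda^{-1}\big)\le C\mu^2\lambda^{-2}S+C .
\end{equation}
Take $\mu=\delta\lambda$ in \eqref{eq:high} and \eqref{eq:low}, sum over the charts and take the supremum over $\phi$. This gives $S\le C\delta^2S+C\delta^{-1/2}\lambda^{1/2}$. A fixed small $\delta$ completes the proof.
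\end{proof}

\begin{lemma}\label{lem:lady}
Let $J$ be a compact interval. Let $\psi\in W^{1,1}(J;P_\lambda L^2)$ satisfy $\psi_t-i\sqrt A\psi=R$ and $\sup_J\|\psi\|\le m$, where $m>0$. Then
\[
\|\psi\|_{L^4(\Omega\times J)}^4\le C\lambda^2\Big(\big(1+|J|\lambda^{1/3}\big)m^4+m^3\|R\|_{L^1(J;L^2)}\Big).
\]
\end{lemma}
\begin{proof}
Divide $J$ into at most $1+|J|\lambda^{1/3}+\|R\|_{L^1(J;L^2)}/m$ intervals $J'$ with $|J'|\le\lambda^{-1/3}$ and $\|R\|_{L^1(J';L^2)}\le m$. Duhamel's formula, Minkowski's inequality and Lemma \ref{lem:short} give $\|\psi\|_{L^4(\Omega\times J')}\le C\lambda^{1/2}m$. Now add the fourth powers.
\end{proof}

\subsection{Existence of regular solutions}\label{sec:exist}
\subsubsection{Estimates for the Galerkin system}
Let the data be prepared of order $2$. Since $g\in C^{1,1}_{\rm loc}$, the local solution $u$ of \eqref{eq:gal} is of class $C^3\cap W^{4,1}$ in time. By the first estimate below it exists on $[0,T]$. We write $v:=u_t$.

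\begin{lemma}[A priori estimates for the Galerkin system]\label{lem:apriori}
Assume (A1)--(A3). The following bounds hold on $[0,T]$. The constant $C$ depends only on $\Omega$, $T$, $p$ and on upper bounds for $\|a\|_{L^\infty}$ and $\|f\|_{W^{2,1}(0,T;L^2)}$.
\begin{enumerate}
\item[(i)] First a priori estimate: $\|u\|_{\cU_1}\le C$.
\item[(ii)] Second a priori estimate: for all $\lambda$ and all $z\in L^2$,
\begin{gather}
\|P_\lambda v\|\le C\lambda^{-7/6},\qquad\|P_\lambda v_t\|\le C\lambda^{-1/6},\qquad\|P_\lambda v_{tt}\|\le C\lambda^{5/6},\label{eq:second}\\
\big\|P_\lambda\big((1+|v|)^jz\big)\big\|\le C\lambda^{j/3}\|z\|\qquad(j=1,2).\label{eq:prod}
\end{gather}
\item[(iii)] Third a priori estimate: $\|u\|_{\cU_2}\le C$.
\end{enumerate}
\end{lemma}
\begin{proof}
\underline{To (i):} Test \eqref{eq:gal} with $v$ and its time derivative with $v_t$. The damping contributes the nonnegative terms $\int_\Omega ag(v)v$ and $\int_\Omega ag'(v)v_t^2$. Gronwall's lemma gives $\|u\|_V+\|v\|_V+\|v_t\|\le C$. Since $V\subseteq L^6$, we also have $\|g(v)\|\le C$, and \eqref{eq:gal} yields $\|Au\|\le C$. In particular,
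\begin{equation}\label{eq:Fbound}
\|F_t\|_{L^\infty(0,T;L^2)}+\|F_{tt}\|_{L^1(0,T;L^2)}\le C .
\end{equation}

\underline{To (ii):} Put $w:=D^{7/6}u$. Then $w_t=D^{7/6}v$, and \eqref{eq:gal} implies
\[
w_{tt}+Aw+\Pi_N\big(a\,D^{7/6}g(v)\big)=\cI^{5/6}F_{tt} .
\]
Testing with $w_t$ gives
\[
\frac12\|w_t(t)\|^2+\frac12\|w(t)\|_V^2+\int_\Omega a\int_0^tD^{7/6}g(v)\,D^{7/6}v\dd s\dd x=\int_0^t\!\!\int_\Omega(\cI^{5/6}F_{tt})\,w_t\dd x\dd s .
\]
The third term is nonnegative by Lemma \ref{lem:causal}, applied to $v(x,\cdot)$ for each $x$. As $\cI^{5/6}$ is bounded on $L^1(0,T;L^2)$, we infer from \eqref{eq:Fbound} that
\begin{equation}\label{eq:frac}
\|w_t\|+\|w\|_V\le C .
\end{equation}

We now convert \eqref{eq:frac} into spatial regularity. It implies
\[
\|P_\lambda(w(t)-w(t-h))\|\le C\min\{h,\lambda^{-1}\}.
\]
Since $v_t=D^{5/6}w$, formula \eqref{eq:march} gives
\[
\|P_\lambda v_t\|\le C\int_0^\infty\min\{h,\lambda^{-1}\}\,h^{-11/6}\dd h\le C\lambda^{-1/6}.
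\]
Next, $v=\cI^{1/6}w$. The kernel of $\cI^{1/6}$ differs from its translate by $h$ by $Ch^{1/6}$ in $L^1(\R)$. Together with \eqref{eq:frac}, \eqref{eq:g} and $V\subseteq L^6$ this shows
\begin{equation}\label{eq:holder}
\|v(t)-v(t-h)\|_V+\|g(v(t))-g(v(t-h))\|\le Ch^{1/6}.
\end{equation}
Let $h:=1/\lambda$, and let $\overline v(t):=(u(t)-u(t-h))/h$ be the mean of $v$ over $(t-h,t)$. By \eqref{eq:holder}, $\|P_\lambda(v-\overline v)\|\le C\lambda^{-7/6}$. Taking the difference of $Au=F-v_t-\Pi_N(ag(v))$ at the times $t$ and $t-h$, we find
\[
\lambda^2\|P_\lambda\overline v\|\le\|P_\lambda A\overline v\|\le Ch^{-1}\big(h+\lambda^{-1/6}+h^{1/6}\big)\le C\lambda^{5/6}.
\]
Hence $\|P_\lambda v\|\le C\lambda^{-7/6}$.

For \eqref{eq:prod} split $v=v^\flat+v^\sharp$ with $v^\flat:=\sum_{\lambda'\le\lambda}P_{\lambda'}v$. By \eqref{eq:bern} and the bound just proved,
\[
\|v^\flat\|_{L^\infty}\le C\lambda^{1/3},\qquad\|v^\sharp\|\le C\lambda^{-7/6},\qquad\|v^\sharp\|_{L^4}^2\le C\lambda^{-5/6}.
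\]
Every $\phi\in P_\lambda L^2$ satisfies $\|\phi\|_{L^\infty}\le C\lambda^{3/2}\|\phi\|$. Therefore $\|(1+|v|)^j\phi\|\le C\lambda^{j/3}\|\phi\|$ for $j=1,2$, which is \eqref{eq:prod} by duality. Finally, the identity
\begin{equation}\label{eq:vtt}
v_{tt}=F_t-Av-\Pi_N\big(ag'(v)v_t\big)
\end{equation}
and \eqref{eq:prod} with $j=2$ give $\|P_\lambda v_{tt}\|\le C(1+\lambda^{5/6}+\lambda^{2/3})\le C\lambda^{5/6}$.

\medskip
\underline{To (iii) -- estimate on a short interval:}
The function $y:=v_t$ satisfies, for almost all times,
\begin{equation}\label{eq:y}
y_{tt}+Ay+\Pi_N\big(ag'(v)y_t+ag''(v)y^2\big)=F_{tt}.
\end{equation}
Let $\mathcal E:=\|y_t\|^2+\|y\|_V^2$. For $J=[t_0,t_1]\subseteq[0,T]$ with $|J|\le1$ we define the finite quantities
\[
X^2:=1+\sup_J\mathcal E+\int_J\!\int_\Omega ag'(v)y_t^2\dd x\dd t,\qquad Y:=\|y\|_{L^4(\Omega\times J)} .
\]
By \eqref{eq:g} and Young's inequality,
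\[
|ag''(v)y^2y_t|\le\tfrac12ag'(v)y_t^2+Cy^4+Cy_t^2 .
\]
Testing \eqref{eq:y} with $y_t$ and using \eqref{eq:Fbound}, we obtain
\begin{equation}\label{eq:X}
X^2\le C\big(\mathcal E(t_0)+X+|J|X^2+Y^4\big).
\end{equation}

It remains to estimate $Y$. Put $\psi_\lambda:=A^{-1/2}P_\lambda y_t+iP_\lambda y$, so that $|P_\lambda y|\le|\psi_\lambda|$ and
\[
\partial_t\psi_\lambda-i\sqrt A\psi_\lambda=R_\lambda:=A^{-1/2}P_\lambda(y_{tt}+Ay).
\]
By \eqref{eq:second} and the definition of $X$,
\[
\sup_J\|\psi_\lambda\|\le C\lambda^{-1}m_\lambda,\qquad m_\lambda:=\min\{\lambda^{5/6},X\}\ge1 .
\]
From \eqref{eq:g} we get
\[
\big|ag'(v)y_t+ag''(v)y^2\big|\le C(1+|v|)\big(\sqrt{ag'(v)}\,|y_t|+y^2\big).
\]
Hence \eqref{eq:y}, \eqref{eq:prod} with $j=1$ and the Cauchy--Schwarz inequality in time give
\[
\|R_\lambda\|_{L^1(J;L^2)}\le C\lambda^{-1}\big(1+\lambda^{1/3}|J|^{1/2}(X+Y^2)\big).
\]
We insert these bounds into Lemma \ref{lem:lady} and use $1\le m_\lambda\le X$ and $|J|\le1$. The result is
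\[
\|P_\lambda y\|_{L^4(\Omega\times J)}^4\le C\lambda^{-2}m_\lambda^4+C|J|^{1/2}\lambda^{-5/3}m_\lambda^3\,(X+Y^2).
\]
Splitting the dyadic sums at $X^{6/5}$, we find
\[
\sum_\lambda\lambda^{-1/2}m_\lambda\le CX^{2/5},\qquad\sum_\lambda\lambda^{-5/12}m_\lambda^{3/4}\le CX^{1/4}.
\]
The triangle inequality $Y\le\sum_\lambda\|P_\lambda y\|_{L^4(\Omega\times J)}$ now yields
\[
Y^4\le CX^{8/5}+C|J|^{1/2}X(X+Y^2).
\]
The term with $Y^2$ is at most $\frac12Y^4+C|J|X^2$. Thus $Y^4\le CX^{8/5}+C|J|^{1/2}X^2$, and \eqref{eq:X} becomes
\[
X^2\le C\mathcal E(t_0)+CX^{8/5}+C_*|J|^{1/2}X^2 .
\]
If $|J|\le T_0:=\min\{1,(2C_*)^{-2}\}$, Young's inequality gives
\begin{equation}\label{eq:local}
\sup_J\mathcal E\le C\big(1+\mathcal E(t_0)\big).
\end{equation}

\underline{To (iii) -- estimate on the whole interval:}
The constant $C_*$ comes from (i) and (ii), which hold on all of $[0,T]$. So $T_0$ is independent of $N$, $t_0$ and $\mathcal E(t_0)$. Starting from $\mathcal E(0)=0$ and applying \eqref{eq:local} at most $1+T/T_0$ times, we obtain $\mathcal E\le C$ on $[0,T]$. Then $v$ and $v_t$ are bounded in $L^6$, and \eqref{eq:vtt} gives $\|Av\|\le C$.
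\end{proof}

\subsubsection{Regularity result for the limit problem}
\begin{lemma}\label{lem:limit}
Assume (A1)--(A3). For prepared data of order $2$, problem \eqref{eq:P} has a strong solution $u\in\cU_2$, and it obeys the bound in Lemma \ref{lem:apriori} (iii).
\end{lemma}
\begin{proof}
A subsequence of $(u_N)$ converges weakly-star in $\cU_2$ to some $u$. The velocities $\partial_tu_N$ are bounded in $L^\infty(0,T;H^2)\cap W^{1,\infty}(0,T;V)$. By the Arzel\`a--Ascoli theorem they converge in $C([0,T];V)$. Hence $g(\partial_tu_N)\to g(u_t)$ in $C([0,T];L^2)$, and we can pass to the limit in \eqref{eq:gal}.
\end{proof}

\begin{theorem}[Global third-order regularity]\label{thm:H3}
Assume (A1)--(A3). Let $u^0,u^1\in D(A)$ and $f\in W^{2,1}(0,T;L^2)$ be such that
\[
u^2:=\Delta u^0-ag(u^1)+f(0)\in V .
\]
Then \eqref{eq:P} has a unique strong solution, and
\[
u\in W^{1,\infty}(0,T;H^2(\Omega))\cap W^{2,\infty}(0,T;H^1(\Omega))\cap W^{3,\infty}(0,T;L^2(\Omega)).
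\]
Its norm in this space is bounded in terms of $\Omega$, $T$, $p$, $\|a\|_{L^\infty}$ and
\[
\|u^0\|_{H^2}+\|u^1\|_{H^2}+\|u^2\|_{H^1}+\|f\|_{W^{2,1}(0,T;L^2)} .
\]
In particular, $u_t\in L^\infty(\Omega\times(0,T))$. If in addition $a$ is Lipschitz continuous and $f\in L^\infty(0,T;H^1(\Omega))$, then $u\in L^\infty(0,T;H^3(\Omega))$.
\end{theorem}
\begin{proof}
We construct a past for the solution. Let $u^3:=\Delta u^1-ag'(u^1)u^2+f_t(0)\in L^2$ and
\[
y(t):=\cos(t\sqrt A)u^2+A^{-1/2}\sin(t\sqrt A)u^3,\qquad z(t):=u^0+tu^1+A^{-1}\big(u^2+tu^3-y(t)\big).
\]
Then $z_{tt}=y$, so $z\in C^1(\R;D(A))\cap C^2(\R;V)\cap C^3(\R;L^2)$. Moreover, $\partial_t^jz(0)=u^j$ for $0\le j\le3$, and $z_{tt}+Az$ is an affine function of $t$ with values in $L^2$.

Choose a smooth $\chi=\chi(t)$ which vanishes near $-1$ and equals $1$ near $0$. On $[-1,0]$ put $U:=\chi z$ and
\[
f^-:=U_{tt}-\Delta U+ag(U_t)=\chi(z_{tt}+Az)+2\chi'z_t+\chi''z-U+ag(U_t).
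\]
Since $U_t$ is bounded and $U_{tt}\in C([-1,0];L^4)$, we have $f^-\in W^{2,\infty}(-1,0;L^2)$. The definitions of $u^2$ and $u^3$ give $f^-(0)=f(0)$ and $f^-_t(0)=f_t(0)$. Hence $f^-$ and $f$ combine to prepared data of order $2$ on $(-1,T)$, with norm bounded by the stated quantities.

Lemma \ref{lem:limit}, applied on $(-1,T)$, provides a solution of class $\cU_2$. By Remark \ref{rem:unique} it equals $U$ on $[-1,0]$, so its restriction to $[0,T]$ solves \eqref{eq:P}. Under the additional assumptions $\Delta u=u_{tt}+ag(u_t)-f$ lies in $L^\infty(0,T;H^1)$, and elliptic regularity gives the last assertion.
\end{proof}

\noindent\textbf{Remarks on the proof of Theorem \ref{thm:H3}}
\begin{enumerate}
\item[(i)] The condition $u^2\in V$ is necessary for $u\in\cU_2$, because $u^2=u_{tt}(0)$.
\item[(ii)] For $p=3$ the argument has no room to spare. The derivative of $g^{-1}$ is then a multiple of the fundamental solution of $L$. With any exponent below $7/6$ in \eqref{eq:second}, the summation over $\lambda$ would bound $Y^4$ only by a power of $X$ larger than $2$.
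\end{enumerate}

\section{Smooth solutions for cubic damping}\label{sec:smooth}
For $p=3$ the damping law is a polynomial, and the equation can be differentiated any number of times. In addition to (A1) we assume:
\begin{enumerate}
\item[\textbf{(S1)}] $g(s)=s^3$, and $a\in C^\infty(\overline\Omega)$ is nonnegative.
\item[\textbf{(S2)}] $u^0,u^1\in C^\infty(\overline\Omega)$ and $f\in C^\infty(\overline\Omega\times[0,T])$.
\item[\textbf{(S3)}] The formal time derivatives at $t=0$, defined recursively by
\[
u^{k+2}:=\Delta u^k+\partial_t^kf(0)-a\sum_{i+j+l=k}\frac{k!}{i!\,j!\,l!}\,u^{i+1}u^{j+1}u^{l+1},
\]
satisfy $\cB u^k=0$ on $\Gamma$ for all $k\ge0$. Here the superscripts are indices.
\end{enumerate}
\begin{remark}
The compatibility conditions (S3) are necessary for a solution to be smooth up to $\Gamma\times\{0\}$. They hold, for example, if $u^0,u^1\in C_c^\infty(\Omega)$ and $f=0$.
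\end{remark}

\subsection{Smoothness up to the boundary}
\begin{lemma}\label{lem:higher}
Assume (A1) and (S1), and let $k\ge2$. For prepared data of order $k$ the strong solution belongs to $\cU_k$.
\end{lemma}
\begin{proof}
We show by induction that the Galerkin solutions are bounded in $\cU_k$. The case $k=2$ is Lemma \ref{lem:apriori}. Let $k\ge3$, assume the bound in $\cU_{k-1}$, and put $\mathcal E_k:=\|\partial_t^kv\|^2+\|\partial_t^{k-1}v\|_V^2$. We have
\[
\partial_t^k(v^3)=3v^2\partial_t^kv+r_k,
\]
where $r_k$ is a linear combination of products $\partial_t^iv\,\partial_t^jv\,\partial_t^lv$ with $i\le j\le l\le k-1$ and $i+j+l=k$.

As $j\le k/2$ and $k\ge3$, we have $i,j\le k-2$. So the first two factors are bounded in $L^6$, and $\|r_k\|\le C(1+\mathcal E_k^{1/2})$. Differentiate \eqref{eq:gal} $k$ times and test with $\partial_t^kv$. The term $3av^2|\partial_t^kv|^2$ is nonnegative, whence
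\[
\mathcal E_k'\le C\big(1+\|\partial_t^kf\|\big)(1+\mathcal E_k).
\]
Gronwall's lemma bounds $\mathcal E_k$. The equation, differentiated $k-1$ times, then bounds $\|A\partial_t^{k-1}u\|$. These bounds are inherited by the limit in Lemma \ref{lem:limit}.
\end{proof}

\begin{theorem}[Global smoothness]\label{thm:smooth}
Assume (A1) and (S1)--(S3). Then the problem
\[
u_{tt}-\Delta u+a\,(u_t)^3=f,\qquad\cB u=0,\qquad u(0)=u^0,\quad u_t(0)=u^1
\]
has a unique strong solution, and $u\in C^\infty(\overline\Omega\times[0,T])$.
\end{theorem}
\begin{proof}
Let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$. If $\e_k\in(0,1/2]$ decreases fast enough, Borel's series
\[
U(x,t):=\sum_{k\ge0}\chi(t/\e_k)\frac{t^k}{k!}u^k(x)
\]
converges in $C^\infty(\overline\Omega\times[-1,0])$. Its sum vanishes near $t=-1$ and satisfies $\cB U=0$ and $\partial_t^kU(0)=u^k$ for all $k$.

By the recursion in (S3), $f^-:=U_{tt}-\Delta U+a(U_t)^3$ has the same time derivatives at $t=0$ as $f$. Together they form data on $(-1,T)$ which are prepared of every order. The corresponding solution equals $U$ on $[-1,0]$ by uniqueness, and so it solves the given problem on $[0,T]$. Lemma \ref{lem:higher} shows that $u\in C^\infty([0,T];D(A))$.

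Suppose that $u\in C^\infty([0,T];H^m(\Omega))$ for some $m\ge2$. Since $H^m(\Omega)$ is an algebra, $Au=f+u-u_{tt}-a(u_t)^3$ lies in the same space. Elliptic regularity gives $u\in C^\infty([0,T];H^{m+2}(\Omega))$. The claim follows by induction and Sobolev's embedding.
\end{proof}

\subsection{Equations with a restoring force}
Since the force $f$ above is arbitrary, we can also treat the equation
\begin{equation}\label{eq:source}
u_{tt}-\Delta u+a\,(u_t)^3+\sigma(u)=f
\end{equation}
with the same initial and boundary conditions.

\begin{theorem}\label{thm:source}
Let $\sigma\in C^\infty(\R)$ with $\sigma(0)=0$. Assume (A1) and (S1)--(S3), where the functions $u^k$ are now computed from \eqref{eq:source}.
\begin{enumerate}
\item[(i)] Every solution $u\in\cU_1$ belongs to $C^\infty(\overline\Omega\times[0,T])$.
\item[(ii)] Such a solution exists if $s\sigma(s)\ge0$ and $|\sigma'(s)|\le C(1+s^2)$ for all $s\in\R$.
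\end{enumerate}
\end{theorem}
\begin{proof}
We extend to negative times as in the preceding proof, now including $\sigma(U)$ in $f^-$. After a shift in time, we may thus assume that the data are prepared of every order, and in (i) that $u$ vanishes near $t=0$.

\underline{To (i):} Let $u\in\cU_k$ for some $k\ge1$. Then $\partial_t^ju$ is bounded for $j\le k-1$, while $\partial_t^ku\in L^\infty(0,T;L^4)$ and $\partial_t^{k+1}u\in L^\infty(0,T;L^2)$. Apart from $\sigma'(u)\partial_t^{k+1}u$, each term of $\partial_t^{k+1}\sigma(u)$ consists of bounded factors and at most two factors $\partial_t^ku$. Hence $f-\sigma(u)$ is prepared of order $k+1$. Lemma \ref{lem:higher} and Remark \ref{rem:unique} give $u\in\cU_{k+1}$. So $u\in\cU_k$ for all $k$, and spatial regularity follows as in Theorem \ref{thm:smooth}.

\underline{To (ii):} Add $\Pi_N\sigma(u)$ to the left-hand side of \eqref{eq:gal}. Since $\int_0^s\sigma\ge0$, testing with $v$ still bounds $\|u\|_V+\|v\|$. Consequently $\|\sigma(u)\|\le C$ and $\|\sigma'(u)v\|\le C\|v\|_V$, and the proof of Lemma \ref{lem:apriori} (i) bounds $u_N$ in $\cU_1$. Along a subsequence, $u_N$ and $\partial_tu_N$ converge in $C([0,T];L^3)$ by the Arzel\`a--Ascoli theorem. This identifies the limits of both nonlinear terms.
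\end{proof}

\end{document}
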